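\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\minLc}{\mathrm{minLc}}
\newcommand{\minSp}{\mathrm{minSp}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\cfrak}{\mathfrak{c}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Wbb}{\mathbb{W}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Mbb}{\mathbb{M}}
\newcommand{\Rbf}{\mathbf{R}}
\newcommand{\Ed}{\mathbf{Ed}}
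\newcommand{\Spr}{\mathbf{Sp}}
\newcommand{\Cv}{\mathbf{Cv}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corol}[theorem]{Corollary}
\newtheorem{Claim}[theorem]{Claim}
\newtheorem{Question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Strong measure zero in metric spaces]{On cardinal characteristics of strong measure zero in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlson showed that a strong measure zero metric space of size less than the continuum has the same size as some strong measure zero set of reals. We prove in ZFC that this also holds for spaces of size continuum, which answers a question of Fremlin. We then show that the uncountable analytic metric spaces fall into three classes, and that the class of a space determines the covering and the uniformity of its strong measure zero ideal. A matrix iteration of ccc posets forces the three uniformities to be different, and a finite support iteration does the same for the three covering numbers. In contrast, two spaces of the same class can consistently have different additivities.
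\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Cardona and Mej\'ia \cite{CM} studied the ideals that Yorioka \cite{Yo} used to approximate $\SN$, the ideal of strong measure zero subsets of $2^\omega$. Their main tools are localization and anti-localization cardinals on products of finite sets, which also appear in Miller's \cite{Mi} characterization of $\non(\SN)$. Borel's definition of strong measure zero makes sense in any metric space $X$, where it gives a $\sigma$-ideal $\SN(X)$. For measure and category, isomorphism theorems make the choice of the space irrelevant. No such theorem is available here: Fremlin and Miller \cite{FM} proved that $\non(\SN(\omega^\omega))=\cov(\Mcal)$, and this cardinal is consistently smaller than $\non(\SN)$ \cite{GJS}.

Our aim is to find out how much of the theory depends on the space. We are guided by two questions of Fremlin \cite[534Z]{Fr}. The first one is about the sizes of strong measure zero sets. Carlson \cite{Ca} proved that Borel's Conjecture implies that all strong measure zero metric spaces are countable. His argument maps any separable metric space of size ${<}\cfrak$ into $\Rbb$ by a Lipschitz injection, but it says nothing at size $\cfrak$. Fremlin asks whether a strong measure zero metric space of size $\cfrak$ yields a strong measure zero set of reals of that size. Our main result is a positive answer, with no assumption on cardinal arithmetic.

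\begin{thm}[Theorem \ref{size}]\label{mainA}
Every strong measure zero metric space has the same cardinality as some strong measure zero subset of $\Rbb$.
\end{thm}

In particular, the \emph{Generalized Borel Conjecture} \cite{Co}, which says that strong measure zero sets of reals have size ${<}\cfrak$, implies its own version for metric spaces.

The set of reals in Theorem \ref{mainA} is not always obtained as an image of the space. Like Carlson, we attach a power series to each point. If every evaluation of these series takes fewer than $\cfrak$ values (the situation of Wetzel's problem, see \cite{Er}), then the series coincide very often. We show that the \emph{arguments} at which they meet a fixed series form a strong measure zero set, and we build the required set out of such arguments.

The second question asks how many isomorphism types the ideals $\SN(X)$ can have when $X$ is complete and separable. This leads to the computation of their cardinal invariants. For uncountable analytic $X$ it is known that $\cov(\Mcal)\leq\non(\SN(X))\leq\non(\SN)$, with equality on the right when $X$ is $\sigma$-totally bounded; see Hru\v{s}\'ak, Wohofsky and Zindulka \cite{HWZ}. We show that there is just one further case. It is represented by a complete metric space $\Wbb$ homeomorphic to $\omega^\omega$ (Definition \ref{DefW}), and its uniformity is a combinatorial cardinal $\minSp$ (Definition \ref{DefSp}).

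\begin{thm}[Theorem \ref{trich}]\label{mainB}
Let $X$ be an uncountable analytic metric space. The covering and the uniformity of $\SN(X)$ are as follows.
\[\begin{array}{l|c|c}
X & \cov(\SN(X)) & \non(\SN(X))\\ \hline
\text{$\sigma$-totally bounded} & \cov(\SN) & \non(\SN)\\
\text{Menger-bounded, not $\sigma$-totally bounded} & \cov(\SN(\Wbb)) & \minSp\\
\text{not Menger-bounded} & \max\{\bfrak,\cov(\SN(\Wbb))\} & \cov(\Mcal)
\end{array}\]
\end{thm}

No two entries of a column can be identified in ZFC.

\begin{thm}[Theorems \ref{threenon} and \ref{threecov}]\label{mainC}
Each of the following statements can be forced by a ccc poset.
\begin{enumerate}[(a)]
\item $\non(\SN(\omega^\omega))<\non(\SN(\Wbb))<\non(\SN)$.
\item $\cov(\SN)<\cov(\SN(\Wbb))<\cov(\SN(\omega^\omega))$.
\end{enumerate}
\end{thm}

The spaces $\Wbb$ and $\Wbb\times2^\omega$ both belong to the middle row of the table. Hence the next result shows that the classification does not extend to the additivity.

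\begin{thm}[Theorem \ref{twoadd}]\label{mainD}
It is consistent that $\add(\SN(\Wbb\times2^\omega))<\add(\SN(\Wbb))$.
\end{thm}

These results answer Fremlin's second question only in part. They give three simultaneous types of uncountable spaces, and they show that covering and uniformity cannot detect more. We do not determine the largest possible number of types.

Our forcing arguments use the matrix iterations of Blass and Shelah \cite{BS} and the preservation theory of Judah and Shelah \cite{JS} and Brendle \cite{Br}, in the form given in \cite{CM}. The upper bounds for the covering numbers adapt an idea of Pawlikowski \cite{Pa}; related arguments for $2^\omega$ appear in \cite{BCM}.

Section \ref{SecPre} fixes the notation and introduces $\Wbb$. Section \ref{SecZFC} contains the proofs of Theorems \ref{mainA} and \ref{mainB}, and the two inequalities behind Theorem \ref{mainD}. The preservation lemmas are collected in Section \ref{SecPres} and applied in Section \ref{SecCon}. Section \ref{SecQ} lists what remains open.

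\section{Notation and preliminaries}\label{SecPre}

We use $\forall^\infty$ and $\exists^\infty$ for ``for all but finitely many'' and ``for infinitely many''. On $\omega^\omega$, $\leq$ is the pointwise order and $\leq^*$ is eventual domination. For a finite sequence $s$, $[s]$ is the set of its infinite extensions in the space under consideration. If $\sigma$ is an $\omega$-sequence of finite sequences, put $[\sigma]_\infty:=\{x:\exists^\infty n\,(\sigma(n)\subseteq x)\}$. The longest common initial segment of $x\neq y$ is $x\wedge y$. The spaces $2^\omega$ and $\omega^\omega$ carry the metric $2^{-|x\wedge y|}$, and finite products carry the maximum metric. A metric space is \emph{analytic} if it is a continuous image of $\omega^\omega$. For the classical cardinal invariants we refer to \cite{BJ}.

\subsection{Relational systems and cardinal invariants}

For a relational system $\Rbf=\la X,Y,\sqsubset\ra$, let $\dfrak(\Rbf)$ be the least size of a set $D\subseteq Y$ such that $\forall x\in X\,\exists y\in D\,(x\sqsubset y)$. A minimum of the empty set is regarded as larger than all cardinals.

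For $b\in\omega^\omega$ with $b\geq2$, put $\Ed(b):=\la\prod b,\prod b,\neq^*\ra$, where $\prod b=\prod_nb(n)$ and $x\neq^*y$ means $\forall^\infty n\,(x(n)\neq y(n))$.

As in \cite{CM}, $\minLc$ is the least size of a set $F$, contained in some product of finite sets, for which there is no sequence of sets $\varphi$ with $|\varphi(n)|\leq n$ and $\forall x\in F\,\forall^\infty n\,(x(n)\in\varphi(n))$.

\begin{definition}\label{DefSp}
For $z\in\omega^\omega$ and $B\in[\omega]^{\aleph_0}$, write $z\perp B$ if $\forall^\infty n\,(z(n)\notin B)$. For $f\in\omega^\omega$ put
\[\Spr(f):=\la\{z\in\omega^\omega:z\geq f\},[\omega]^{\aleph_0},\perp\ra\]
($\Spr$ stands for \emph{sparse}), and let $\minSp:=\min\{\dfrak(\Spr(f)):f\in\omega^\omega\}$.
\end{definition}

Thus $\kappa<\minSp$ iff, for any $f$ and any $\kappa$ many infinite subsets of $\omega$, some $z\geq f$ visits each of them infinitely often.

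\subsection{Strong measure zero}

A subset $A$ of a metric space $(X,d)$ has \emph{strong measure zero} if, for any sequence $\la\varepsilon_n:n<\omega\ra$ of positive reals, $A$ is covered by sets $U_n$ of diameter ${\leq}\varepsilon_n$. By splitting $\omega$ into infinitely many infinite sets, we may demand that each point of $A$ lies in infinitely many $U_n$. The family $\SN(X)$ of these sets is closed under countable unions, and uniformly continuous maps preserve strong measure zero. We put $\SN:=\SN(2^\omega)$.

\begin{theorem}\label{known}\
\begin{enumerate}[(a)]
\item \emph{(Miller \cite{Mi})} $\non(\SN)=\min\{\dfrak(\Ed(b)):b\in\omega^\omega,\ b\geq2\}$.
\item \emph{(Fremlin and Miller \cite{FM})} $\non(\SN(\omega^\omega))=\cov(\Mcal)$.
\end{enumerate}
\end{theorem}

Call a map between metric spaces \emph{uniformly injective} if it is one-to-one and its inverse is uniformly continuous on the range. The map itself need not be continuous. Write $X\trianglelefteq Y$ if $X$ is a countable union of subspaces that admit uniformly injective maps into $Y$.

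\begin{lemma}\label{reduce}
If $X\trianglelefteq Y$ then $\cov(\SN(X))\leq\cov(\SN(Y))$ and $\non(\SN(Y))\leq\non(\SN(X))$.
\end{lemma}
\begin{proof}
Make the subspaces disjoint and let $h:X\to Y$ be the union of the maps. For $B\in\SN(Y)$, the set $h^{-1}[B]$ is a countable union of uniformly continuous images of subsets of $B$, so it belongs to $\SN(X)$. Both inequalities follow.
\end{proof}

\begin{definition}\label{DefW}
The \emph{weight} of $s\in\omega^{<\omega}$ is $w(s):=|s|+\sum_{i<|s|}s(i)$. Let $\Wbb$ be the set $\omega^\omega$ with the metric $d(x,y):=2^{-w(x\wedge y)}$ for $x\neq y$. For $x\in\Wbb$ put $W_x:=\{w(x\rest k):k\geq1\}$.
\end{definition}

For each $m$, the set of sequences of weight $m$ is finite and non-empty. The map $x\mapsto W_x$ is a bijection from $\Wbb$ onto the family of infinite subsets of $\omega\smallsetminus\{0\}$. The space $\Wbb$ is a complete ultrametric space with the usual topology of $\omega^\omega$.

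A non-empty subset of $\Wbb$ has diameter ${\leq}2^{-m}$ iff it is contained in some $[s]$ with $w(s)\geq m$. Therefore
\begin{equation}\label{charW}
A\in\SN(\Wbb)\iff\forall f\in\omega^\omega\,\exists\sigma\in(\omega^{<\omega})^\omega\,\big(w\circ\sigma\geq f\text{ and }A\subseteq[\sigma]_\infty\big).
\end{equation}
We fix a one-to-one enumeration $\la s_k:k<\omega\ra$ of $\omega^{<\omega}$. Note that $w(s_k)\to\infty$.

\subsection{Menger-bounded spaces}\label{SubMenger}

A set $A$ in a metric space is \emph{Menger-bounded} if, for any sequence $\la\varepsilon_n:n<\omega\ra$ of positive reals, there are finite families $\Ucal_n$ of sets of diameter ${\leq}\varepsilon_n$ such that $\bigcup_n\Ucal_n$ covers $A$. Again we may demand that each point is covered by $\Ucal_n$ for infinitely many $n$. Strong measure zero sets and $\sigma$-totally bounded sets are Menger-bounded.

The space $\Wbb$ is Menger-bounded. Indeed, take $m_0<m_1<\cdots$ with $2^{-m_n}\leq\varepsilon_n$ and put $\Ucal_n:=\{[s]:m_n\leq w(s)<m_{n+1}\}$. The sets $[s]\times[v]$ with $|v|=w(s)$ show the same for $\Wbb\times2^\omega$. Neither space is $\sigma$-totally bounded, since both are complete and not $\sigma$-compact. A diagonal argument shows that $\omega^\omega$ is not Menger-bounded.

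Whenever a separable metric space $X$ is given, we fix a dense sequence $\la a_k:k<\omega\ra$ and define $e:X\to\omega^\omega$ by
\[e(x)(n):=\min\{k:d(x,a_k)<2^{-n}\}.\]
For $g\in\omega^\omega$ put $X^g:=\{x\in X:\exists^\infty n\,(e(x)(n)<g(n))\}$.

\begin{lemma}\label{menger}
A set $A\subseteq X$ is Menger-bounded iff $A\subseteq X^g$ for some $g\in\omega^\omega$, that is, iff $e[A]$ is not dominating.
\end{lemma}
\begin{proof}
Let $A$ be Menger-bounded. Take families $\Ucal_n$ for $\varepsilon_n=2^{-n-1}$ that cover each point infinitely often. Choose $g(n)$ such that each member of $\Ucal_n$ is contained in an open ball $B(a_k,2^{-n})$ with $k<g(n)$. Then $A\subseteq X^g$.

Conversely, given $g$ and $\la\varepsilon_j:j<\omega\ra$, take $m_0<m_1<\cdots$ with $2^{1-m_j}\leq\varepsilon_j$. The families $\Ucal_j:=\{B(a_k,2^{-n}):m_j\leq n<m_{j+1},\ k<g(n)\}$ together cover $X^g$.
\end{proof}

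\subsection{Forcing}

We abbreviate ``finite support'' by FS. Cohen forcing is $\Cbb$, and $\Cbb_\alpha$ is the FS product of $\alpha$ copies of it.

We use the tree version $\Dbb$ of Hechler forcing. Its conditions are the trees $T\subseteq\omega^{<\omega}$ with a stem such that each $t\in T$ extending the stem has $t\conc j\in T$ for all but finitely many $j$. The order is inclusion. This is a $\sigma$-centered Suslin ccc poset that adds a dominating real.

Let $\Mbb$ consist of the pairs $(a,Z)$ where $a\subseteq\omega$ is finite and $Z\subseteq\omega$ has asymptotic density zero. Put $(a',Z')\leq(a,Z)$ iff $a\subseteq a'$, $Z\subseteq Z'$ and $(a'\smallsetminus a)\cap Z=\emptyset$. This poset is $\sigma$-centered, and it adds an infinite set that is almost disjoint from all ground model sets of density zero.

\section{ZFC results}\label{SecZFC}

\subsection{Sizes of strong measure zero spaces}

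Throughout this subsection, $X$ is an infinite strong measure zero metric space. Such a space is separable, so $|X|\leq\cfrak$. Put $J:=[0,\frac12]$. Following Carlson \cite{Ca}, associate with each $x\in X$ a power series
\[F_x(t):=\sum_{k<\omega}\min\{1,d(x,a_k)\}\,t^k\qquad(|t|<1).\]
Different points give different coefficients, so $F_x-F_y$ has only finitely many zeros in $J$ when $x\neq y$. The coefficients of $F_x-F_y$ are at most $d(x,y)$ in absolute value. Hence the derivatives satisfy
\begin{equation}\label{lip}
|F_x^{(m)}(t)-F_y^{(m)}(t)|\leq C_m\,d(x,y)\quad\text{for }t\in J,\text{ where }C_m:=m!\,2^{m+1}.
\end{equation}
In particular, $\{F_x(t):x\in X\}\in\SN(\Rbb)$ for each $t\in J$. The next lemma obtains strong measure zero sets from the arguments $t$ instead of the values.

\begin{lemma}\label{roots}
For each $x_0\in X$, the set
\[Z(x_0):=\{t\in J:\exists x\in X\smallsetminus\{x_0\}\,(F_x(t)=F_{x_0}(t))\}\]
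has strong measure zero.
\end{lemma}
\begin{proof}
Put $G_x:=F_x-F_{x_0}$. Fix integers $m,l\geq1$ and a non-degenerate closed interval $I\subseteq J$ with rational endpoints. Let $X_{m,l,I}$ be the set of all $x\in X$ such that $|G_x^{(m)}|\geq1/l$ on $I$ and $G_x^{(m-1)}$ has a zero in $I$. This zero is unique; call it $r(x)$. For $x,y\in X_{m,l,I}$, the Mean Value Theorem and \eqref{lip} give
\[\frac{|r(x)-r(y)|}{l}\leq|G_x^{(m-1)}(r(y))|=|G_x^{(m-1)}(r(y))-G_y^{(m-1)}(r(y))|\leq C_{m-1}\,d(x,y).\]
So $r$ is Lipschitz, and its range $Z_{m,l,I}$ has strong measure zero.

Let $t\in Z(x_0)$ be witnessed by $x$. As $G_x$ is analytic and not identically zero, $t$ is a zero of $G_x$ of some finite multiplicity $m\geq1$. Thus $G_x^{(m-1)}(t)=0\neq G_x^{(m)}(t)$. By continuity, $t\in Z_{m,l,I}$ for some $l$ and $I$. There are only countably many triples $(m,l,I)$, so the result follows.
\end{proof}

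\begin{lemma}\label{pieces}
There are a function $u:X\to\omega^\omega$ and an injection $\chi:X\to\Rbb$ such that, for every $f\in\omega^\omega$, the image under $\chi$ of $X_f:=\{x\in X:u(x)\leq^*f\}$ has strong measure zero.
\end{lemma}
\begin{proof}
For each $k$, the set $\{d(x,a_k):x\in X\}$ has strong measure zero. So for each $m$ it omits some $r_{k,m}\in(2^{-m-1},2^{-m})$. Enumerate the functions $x\mapsto d(x,a_k)-r_{k,m}$ as $\la\psi_n:n<\omega\ra$. They are $1$-Lipschitz, they never vanish, and their signs separate the points of $X$. Put
\[\chi(x):=\sum_{\psi_n(x)>0}3^{-n}\quad\text{and}\quad u(x)(n):=\min\{j:|\psi_n(x)|\geq2^{-j}\}.\]
Then $\chi$ is one-to-one. If $u(x),u(y)\leq f$ and $d(x,y)<2^{-f(n)}$, then $\psi_n(x)$ and $\psi_n(y)$ have the same sign. Hence $\chi$ is uniformly continuous on $\{x:u(x)\leq f\}$. Each $X_f$ is a countable union of sets of this form.
\end{proof}

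\begin{theorem}\label{size}
There is a strong measure zero subset of $\Rbb$ of size $|X|$.
\end{theorem}
\begin{proof}
If $|X|<\cfrak$, then some $t\in J$ is not a zero of any $F_x-F_y$ with $x\neq y$, and $\{F_x(t):x\in X\}$ is as required. This is Carlson's case.

Now let $|X|=\cfrak$, and assume towards a contradiction that all members of $\SN(\Rbb)$ have size ${<}\cfrak$. Put $\mu:=\cf(\cfrak)$. Fix a non-decreasing sequence $\la\kappa_i:i<\mu\ra$ of infinite cardinals below $\cfrak$ such that every cardinal below $\cfrak$ is at most some $\kappa_i$. For $t\in J$ and $i<\mu$ define
\[E_t:=\{x\in X:\forall y\in X\smallsetminus\{x\}\,(F_y(t)\neq F_x(t))\},\qquad T_i:=\{t\in J:|E_t|\leq\kappa_i\}.\]
The map $x\mapsto F_x(t)$ is one-to-one on $E_t$, so $|E_t|<\cfrak$ by our assumption. Thus $J$ is the increasing union of the sets $T_i$.

\begin{Claim}\label{small}
For each $i<\mu$, every $S\subseteq T_i$ of size ${<}\cfrak$ has strong measure zero.
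\end{Claim}
\begin{proof}
The set $\bigcup_{t\in S}E_t$ has size at most $|S|\cdot\kappa_i<\cfrak$, so there is an $x_0\in X$ outside it. Then $S\subseteq Z(x_0)$, and Lemma \ref{roots} applies.
\end{proof}

\begin{Claim}\label{unb}
There is a sequence $\la f_i:i<\mu\ra$ in $\omega^\omega$ such that, for each $f\in\omega^\omega$, the set $\{i<\mu:f_i\leq^*f\}$ is bounded in $\mu$.
\end{Claim}
\begin{proof}
If $\dfrak=\cfrak$, write $\omega^\omega$ as an increasing union of sets $H_i$ ($i<\mu$) of size ${<}\cfrak$, and let $f_i$ be a function that no member of $H_i$ dominates.

Assume $\dfrak<\cfrak$ and consider the sets $X_f$ of Lemma \ref{pieces}. By our assumption, each has size ${<}\cfrak$. Since $X$ is the union of $\dfrak$ many of them, no cardinal below $\cfrak$ bounds all their sizes. So we can choose $f_i$ with $|X_{f_i}|>\kappa_i$. Given $f$, take $j<\mu$ with $|X_f|\leq\kappa_j$. For $i\geq j$ we have $X_{f_i}\nsubseteq X_f$, and hence $f_i\nleq^*f$.
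\end{proof}

Fix a homeomorphism $\iota$ from $\omega^\omega$ onto the irrationals of $J$. Put $P_i:=\iota[\{z:z\geq f_i\}]$, which has size $\cfrak$. For $i<\mu$ we choose $j(i)<\mu$ and $Y_i\subseteq P_i\cap T_{j(i)}$ as follows.
\begin{itemize}
\item If $\mu=\cfrak$, let the $Y_i$ be pairwise different singletons.
\item If $\mu<\cfrak$, let $|Y_i|=\kappa_i$. This is possible because $P_i=\bigcup_{j<\mu}(P_i\cap T_j)$ and $\mu\cdot\kappa_i<\cfrak$.
\end{itemize}
In both cases $Y:=\bigcup_{i<\mu}Y_i$ has size $\cfrak$. For $i<\mu$, the set $Y_{<i}:=\bigcup_{k<i}Y_k$ has size ${<}\cfrak$, and it is contained in a single $T_j$ because $\mu$ is regular. By Claim \ref{small}, $Y_{<i}$ has strong measure zero.

We show that $Y$ has strong measure zero, which is the desired contradiction. Given $\la\varepsilon_n:n<\omega\ra$, cover the rationals of $J$ by open intervals of lengths $\varepsilon_0,\varepsilon_2,\varepsilon_4,\ldots$, and let $U$ be their union. The set $\iota^{-1}[J\smallsetminus U]$ is compact, so it is pointwise bounded by some $f$. Then $P_i\subseteq U$ whenever $f_i\nleq f$. By Claim \ref{unb}, $Y\smallsetminus U\subseteq Y_{<i}$ for some $i<\mu$. Hence $Y\smallsetminus U$ can be covered by intervals of lengths $\varepsilon_1,\varepsilon_3,\varepsilon_5,\ldots$
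\end{proof}

\begin{Corol}
The set of cardinals $\{|A|:A\in\SN(Y)\}$ is the same for all uncountable analytic metric spaces $Y$.
\end{Corol}
\begin{proof}
By Theorem \ref{size}, this set is contained in the corresponding one for $\Rbb$. Conversely, binary expansions transfer strong measure zero sets from $\Rbb$ to $2^\omega$ without changing infinite sizes, and $Y$ contains a homeomorphic (hence uniformly homeomorphic) copy of $2^\omega$.
\end{proof}

\subsection{Covering and uniformity}

We first compare an arbitrary space with $2^\omega$, $\Wbb$ and $\omega^\omega$.

\begin{lemma}\label{upper}
Let $X$ be a separable metric space.
\begin{enumerate}[(a)]
\item $X\trianglelefteq\omega^\omega$.
\item If $X$ is $\sigma$-totally bounded then $X\trianglelefteq2^\omega$.
\item If $X$ is Menger-bounded then $X\trianglelefteq\Wbb$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e(x)(n)=e(y)(n)$ then $d(x,y)<2^{1-n}$. So $e$ is uniformly injective, which gives (a). It maps each totally bounded set into a compact subset of $\omega^\omega$, and such a subset embeds uniformly into $2^\omega$. This gives (b).

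For (c), use Lemma \ref{menger} to find $g\geq1$ with $X=X^g$. Enumerate the pairs $(n,k)$ with $k<g(n)$, without repetitions, as $\la(n_j,k_j):j\geq1\ra$. Then $n_j\to\infty$. Define $h:X\to\Wbb$ by
\[W_{h(x)}=\{j\geq1:e(x)(n_j)=k_j\}.\]
This set is infinite because $x\in X^g$. If $m\geq1$ and $d(h(x),h(y))\leq2^{-m}$, then $W_{h(x)}$ and $W_{h(y)}$ share some $j\geq m$, so $d(x,y)<2^{1-n_j}$. Hence $h$ is uniformly injective.
\end{proof}

Part (b) of the next lemma is a metric form of the Hurewicz--Kechris construction of superperfect sets (see \cite{Ke}).

\begin{lemma}\label{lower}
Let $X$ be an analytic metric space.
\begin{enumerate}[(a)]
\item If $X$ is uncountable then $2^\omega\trianglelefteq X$.
\item If $X$ is not $\sigma$-totally bounded then $\Wbb\trianglelefteq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the perfect set theorem. For (b), fix a continuous surjection $\pi:\omega^\omega\to X$. Call $t\in\omega^{<\omega}$ \emph{large} if $N_t:=\pi[[t]]$ is not $\sigma$-totally bounded.

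Let $t$ be large, and let $Z$ be the set of $z\in[t]$ all of whose initial segments are large. Then $\pi[[t]\smallsetminus Z]$ is $\sigma$-totally bounded, so $\pi[Z]$ is not totally bounded. Hence there are $r>0$ and points $z_j\in Z$ ($j<\omega$) whose images are pairwise at distance ${\geq}3r$. Taking long initial segments of the $z_j$, we get large sequences $t_j\supsetneq t$ such that the sets $N_{t_j}$ are pairwise at distance ${\geq}r$.

Start from the empty sequence and iterate this step. We obtain large $t_s$ and reals $r_s>0$, for $s\in\omega^{<\omega}$, such that $t_{s\conc j}\supsetneq t_s$ and the sets $N_{t_{s\conc j}}$ ($j<\omega$) are pairwise at distance ${\geq}r_s$. Put $h(x):=\pi(\bigcup_kt_{x\rest k})$. Then $d(h(x),h(y))\geq r_{x\wedge y}$ for $x\neq y$. For each $m$, the number $\delta_m:=\min\{r_s:w(s)\leq m\}$ is positive, and $d(h(x),h(y))<\delta_m$ implies $d(x,y)<2^{-m}$ in $\Wbb$.
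\end{proof}

\begin{lemma}\label{nonW}
$\non(\SN(\Wbb))=\minSp$ and $\cov(\SN(\Wbb))\geq\pfrak$.
\end{lemma}
\begin{proof}
Let $A\subseteq\Wbb$ have size ${<}\minSp$ and let $f\in\omega^\omega$. Choose $f'$ such that $w(s_k)\geq f(n)$ whenever $k\geq f'(n)$. Some $z\geq f'$ visits each of the sets $\{k:s_k\subseteq x\}$, for $x\in A$, infinitely often. Then $\sigma(n):=s_{z(n)}$ is as in \eqref{charW}. So $A\in\SN(\Wbb)$.

Conversely, let $\Bcal\subseteq[\omega]^{\aleph_0}$ have size ${<}\non(\SN(\Wbb))$ and let $f\geq1$. Apply \eqref{charW} to $f$ and $\{x:\exists B\in\Bcal\,(W_x=B\smallsetminus\{0\})\}$ to get $\sigma$. Then $w\circ\sigma\geq f$ visits each member of $\Bcal$ infinitely often.

For the last inequality, let $\kappa<\pfrak$ and $A_i\in\SN(\Wbb)$ for $i<\kappa$. Choose $\sigma_i$ with $A_i\subseteq[\sigma_i]_\infty$ and $w(\sigma_i(n))\geq2^n$. The sets $\ran(w\circ\sigma_i)$ have density zero, so some infinite $B\subseteq\omega\smallsetminus\{0\}$ is almost disjoint from all of them. The point $x$ with $W_x=B$ belongs to no $A_i$.
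\end{proof}

\begin{theorem}\label{trich}
Let $X$ be an uncountable analytic metric space.
\begin{enumerate}[(a)]
\item If $X$ is $\sigma$-totally bounded, then $\cov(\SN(X))=\cov(\SN)$ and $\non(\SN(X))=\non(\SN)$.
\item If $X$ is Menger-bounded but not $\sigma$-totally bounded, then $\cov(\SN(X))=\cov(\SN(\Wbb))$ and $\non(\SN(X))=\minSp$.
\item If $X$ is not Menger-bounded, then $\cov(\SN(X))=\max\{\bfrak,\cov(\SN(\Wbb))\}$ and $\non(\SN(X))=\min\{\dfrak,\minSp\}=\cov(\Mcal)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{upper} and \ref{lower}, we have $2^\omega\trianglelefteq X\trianglelefteq2^\omega$ in case (a) and $\Wbb\trianglelefteq X\trianglelefteq\Wbb$ in case (b). These cases now follow from Lemmas \ref{reduce} and \ref{nonW}.

In case (c) we still have $\Wbb\trianglelefteq X$, so $\cov(\SN(X))\geq\cov(\SN(\Wbb))$ and $\non(\SN(X))\leq\minSp$. By Lemma \ref{menger}, each member of $\SN(X)$ is contained in some $X^g$, and $X^g\neq X$ for all $g$. Since $g\leq^*g'$ implies $X^g\subseteq X^{g'}$, we get $\cov(\SN(X))\geq\bfrak$. The dominating family $e[X]$ has a dominating subfamily of size $\dfrak$, so $\non(\SN(X))\leq\dfrak$.

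For the reverse inequalities, note that each $X^g$ is Menger-bounded, so $X^g\trianglelefteq\Wbb$. The sets $X^g$ cover $X$ when $g$ ranges over an unbounded family. Hence $\cov(\SN(X))\leq\bfrak\cdot\cov(\SN(\Wbb))$. Every subset of $X$ of size ${<}\dfrak$ lies in some $X^g$, and hence $\non(\SN(X))\geq\min\{\dfrak,\minSp\}$.

Finally, taking $X=\omega^\omega$ and using Theorem \ref{known}(b), we obtain $\min\{\dfrak,\minSp\}=\cov(\Mcal)$.
\end{proof}

The last equality is a variant of the formula $\cov(\Mcal)=\min\{\dfrak,\non^*(\mathcal{ED}_{\mathrm{fin}})\}$ of Hru\v{s}\'ak, Meza-Alc\'antara and Minami \cite{HMM}.

\subsection{Additivity}

Localization in products of finite sets is enough to merge covers of subsets of $\Wbb$, even though $\Wbb$ is not $\sigma$-compact.

\begin{lemma}\label{addW}
$\minLc\leq\add(\SN(\Wbb))$.
\end{lemma}
\begin{proof}
Let $\kappa<\minLc$, let $A_i\in\SN(\Wbb)$ for $i<\kappa$, and let $f\in\omega^\omega$ be increasing. Choose $m_0<m_1<\cdots$ with $m_n\geq f((n+1)^3)$. The sets $L_n:=\{s:m_n\leq w(s)<m_{n+1}\}$ are finite and non-empty. Take $\sigma_i$ with $w(\sigma_i(n))\geq m_n$ and $A_i\subseteq[\sigma_i]_\infty$. Then $x_i(n):=L_n\cap\ran\sigma_i$ has at most $n+1$ elements.

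Apply $\kappa<\minLc$ to the functions $x_i\in\prod_n[L_n]^{\leq n+1}$. This gives non-empty sets $S_n\subseteq L_n$ of size ${\leq}(n+1)^2$ such that $\forall^\infty n\,(x_i(n)\subseteq S_n)$ for each $i$. Let $\tau$ list $S_0$, then $S_1$, and so on. If $\tau(l)\in S_n$ then $l<(n+1)^3$, so $w(\tau(l))\geq f(l)$. Each point of $A_i$ has infinitely many initial segments in $\ran\sigma_i$, and all but finitely many of them are in $\ran\tau$. Thus $\bigcup_iA_i\subseteq[\tau]_\infty$.
\end{proof}

A compact factor changes the situation.

\begin{lemma}\label{addWC}
If $\cov(\Mcal)=\cfrak$ then $\add(\SN(\Wbb\times2^\omega))\leq\bfrak$.
\end{lemma}
\begin{proof}
A \emph{box} is a pair $(s,v)\in\omega^{<\omega}\times2^{<\omega}$, identified with the set $[s]\times[v]$. Fix an unbounded family $\{g_\alpha:\alpha<\bfrak\}$ of increasing functions and an enumeration $\omega^\omega=\{f_\eta:\eta<\cfrak\}$.

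Let $Q_n$ be the finite set of boxes $(s,v)$ with $w(s),|v|\leq n$. For each $\eta$, choose a strictly increasing sequence $\la\ell^\eta_n:n<\omega\ra$ such that $\ell^\eta_n\geq f_\eta(l)$ for all $l<|Q_0|+\cdots+|Q_n|$. For $\alpha<\bfrak$, let $U^{\eta,\alpha}_n$ be the union of the boxes
\begin{equation}\label{box}
\big(s\conc j,\ v\conc0^{\ell^\eta_n-|v|}\big),\quad\text{where }(s,v)\in Q_n\text{ and }j=\ell^\eta_n+g_\alpha(\ell^\eta_{n+1}).
\end{equation}
These boxes have diameter ${\leq}2^{-\ell^\eta_n}$. So $\bigcup_nU^{\eta,\alpha}_n$ is covered by a sequence of sets whose $l$-th term has diameter ${\leq}2^{-f_\eta(l)}$.

Call $\tau=\la(t_l,u_l):l<\omega\ra$ a \emph{test} if it is a sequence of boxes with $w(t_l)>l$ and $|u_l|=l+1$. Every strong measure zero subset of $\Wbb\times2^\omega$ is covered by a test.

\begin{Claim}
For each test $\tau$ and each $\xi<\cfrak$, there are $\alpha<\bfrak$ and a point $x$ not covered by $\tau$ such that $x\in\bigcup_nU^{\eta,\alpha}_n$ for all $\eta\leq\xi$.
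\end{Claim}
\begin{proof}
Let $h(m)$ be the largest entry of $t_0,\ldots,t_m$, and choose $\alpha$ with $g_\alpha\nleq^*h$. Call a box $(s,v)$ \emph{safe} if it is disjoint from $(t_l,u_l)$ for all $l<|v|$. Let $\Pbb$ be the countable poset of safe boxes $(s,v)$ with $w(s)\leq|v|$, ordered by inclusion. It contains $(\emptyset,\emptyset)$. A safe box $(s,v)$ stays safe if we append to $v$ the bit that differs from the last bit of $u_{|v|}$. Hence every safe box contains a member of $\Pbb$.

We show that, for all $\eta<\cfrak$ and $n_0<\omega$, the conditions contained in $\bigcup_{n\geq n_0}U^{\eta,\alpha}_n$ are dense. Let $(s,v)\in\Pbb$. Choose $n\geq\max\{n_0,|v|\}$ and $m\in[\ell^\eta_n,\ell^\eta_{n+1})$ with $g_\alpha(m)>h(m)$. Then $(s,v)\in Q_n$, and the number $j$ in \eqref{box} exceeds $h(\ell^\eta_n)$. It suffices to see that the box \eqref{box} is safe, so let $l<\ell^\eta_n$. If $l<|v|$, use that $(s,v)$ is safe. Otherwise $w(t_l)>l\geq w(s)$, so $t_l\nsubseteq s$. Also $s\conc j\nsubseteq t_l$, because all entries of $t_l$ are below $j$. Thus $[t_l]\cap[s\conc j]=\emptyset$.

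The same extensions make both coordinates arbitrarily long. As $\cov(\Mcal)=\cfrak$, there is a filter on $\Pbb$ that meets the dense sets above for all $\eta\leq\xi$ and determines a point $x$. This point is as required.
\end{proof}

Enumerate the tests as $\la\tau_\xi:\xi<\cfrak\ra$, and let $\alpha_\xi$ and $x_\xi$ be given by the claim for $\tau_\xi$ and $\xi$. Put $A_\alpha:=\{x_\xi:\alpha_\xi=\alpha\}$. No test covers $\bigcup_{\alpha<\bfrak}A_\alpha$, so this union does not have strong measure zero.

On the other hand, for each $\eta$, the set $A_\alpha\smallsetminus\bigcup_nU^{\eta,\alpha}_n$ has size ${<}\cfrak=\cov(\Mcal)$. By Lemmas \ref{reduce} and \ref{upper}(a) and Theorem \ref{known}(b), it has strong measure zero. Given $\la\varepsilon_n:n<\omega\ra$, take $\eta$ with $2^{-f_\eta(l)}\leq\varepsilon_{2l}$ for all $l$. Cover $\bigcup_nU^{\eta,\alpha}_n$ using the even terms, and the rest of $A_\alpha$ using the odd terms. So each $A_\alpha$ has strong measure zero.
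\end{proof}

\section{Preservation properties}\label{SecPres}

\subsection{The preservation theory}

We recall what we need from \cite[Sect.~4]{CM}. A relational system $\Rbf=\la X,Y,\sqsubset\ra$ is \emph{Polish} if $X$ is a perfect Polish space, $Y$ is an analytic subset of a Polish space $Z$, and $\sqsubset$ is an increasing union of closed sets ${\sqsubset_n}\subseteq X\times Z$ such that $\{x:x\sqsubset_ny\}$ is nowhere dense for all $y\in Y$.

A point $x\in X$ is \emph{$\Rbf$-unbounded over $H$} if $x\not\sqsubset y$ for all $y\in Y\cap H$. Let $\theta$ be regular and uncountable. A poset is \emph{$\theta$-$\Rbf$-good} if, for each name $\dot y$ for a member of $Y$, there is a non-empty $H\subseteq Y$ of size ${<}\theta$ such that $\Vdash x\not\sqsubset\dot y$ for all ground model $x$ that are $\Rbf$-unbounded over $H$. We omit $\theta$ when it is $\aleph_1$.

\begin{theorem}[{\cite{JS,Br}, see \cite[Sect.~4]{CM}}]\label{good}
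Let $\Rbf$ be a Polish relational system.
\begin{enumerate}[(a)]
\item Posets of size ${<}\theta$ are $\theta$-$\Rbf$-good, and so are FS iterations of $\theta$-$\Rbf$-good ccc posets.
\item An FS iteration of length $\delta\geq\theta$ of non-trivial $\theta$-$\Rbf$-good ccc posets forces $\dfrak(\Rbf)\geq|\delta|$.
\item For $b\in\omega^\omega$ with $b\geq2$, the system $\Ed(b)$ is Polish and all $\sigma$-centered posets are $\Ed(b)$-good.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{BF,Me}, see \cite[Subsect.~4.3]{CM}}]\label{parallel}
Let $M\subseteq N$ be transitive models of ZFC, let $\Rbf$ be a Polish relational system coded in $M$, and let $c\in N$ be $\Rbf$-unbounded over $M$. Consider FS iterations of length $\delta$ over $M$ and over $N$, with intermediate extensions $M_\xi\subseteq N_\xi$. Assume that at each step $\xi<\delta$ one of the following holds.
\begin{enumerate}[(i)]
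\item The two iterands are the interpretations of one Suslin ccc poset, which is coded in $M$ and is $\Rbf$-good in $M_\xi$.
\item The two iterands are the same poset from $M_\xi$.
\item The iterand over $M_\xi$ is trivial.
\end{enumerate}
Then $c$ is $\Rbf$-unbounded over $M_\delta$.
\end{theorem}

\subsection{Examples of preservation properties}

We use two Polish relational systems. The first is $\Spr:=\Spr(0)$. The second is $\Cv:=\la(2^{<\omega})^\omega,2^\omega,\sqsubset\ra$, where $\sigma\sqsubset x$ iff $x\notin[\sigma]_\infty$. Neither has a parameter, which lets us handle functions $f$ that appear during an iteration. The next two lemmas are known in substance from \cite{Pa} and \cite{BD}, respectively; we include the short proofs.

\begin{lemma}\label{centered}
Every $\sigma$-centered poset is $\Cv$-good.
\end{lemma}
\begin{proof}
Let $\Pbb=\bigcup_nP_n$ with each $P_n$ centered, and let $\dot x$ be a name for a member of $2^\omega$. The set of $s\in2^{<\omega}$ such that no member of $P_n$ forces $s\nsubseteq\dot x$ is a tree. It meets every level because $P_n$ is centered, so it has a branch $x_n$. Suppose that $x_n\in[\sigma]_\infty$ for all $n$. Given $p\in P_n$ and $m<\omega$, take $l\geq m$ with $\sigma(l)\subseteq x_n$. Some extension of $p$ forces $\sigma(l)\subseteq\dot x$. Hence $\Vdash\dot x\in[\sigma]_\infty$.
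\end{proof}

\begin{lemma}\label{hechler}
$\Dbb$ is $\Spr$-good.
\end{lemma}
\begin{proof}
Let $\dot B$ be a name for an infinite subset of $\omega$, and let $\dot b_n$ be a name for $\min(\dot B\smallsetminus n)$. Say that $s\in\omega^{<\omega}$ \emph{favors} a statement if no condition with stem $s$ forces its negation. Put $\mathrm{rk}_n(s)=0$ if $s$ favors $\dot b_n=k$ for some $k$. Otherwise, let $\mathrm{rk}_n(s)$ be the least $\alpha$ such that $\mathrm{rk}_n(s\conc j)<\alpha$ for infinitely many $j$.

Every $s$ has a rank. If not, there would be a condition with stem $s$ in which no node extending $s$ has a rank. But the stem of a stronger condition deciding $\dot b_n$ has rank $0$.

Put $K_s:=\{k:s\text{ favors }k\in\dot B\}$. If $\mathrm{rk}_n(t)=1$, then for infinitely many $j$ we can choose $k_j$ such that $t\conc j$ favors $\dot b_n=k_j$. No value $k$ is chosen infinitely often, since otherwise $t$ would favor $\dot b_n=k$. So the set $K_{t,n}$ of these $k_j$ is infinite. Let $H$ consist of all tails of the sets $K_{t,n}$ and of those $K_s$ that are infinite.

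Let $z$ be $\Spr$-unbounded over $H$. Then $\ran z$ has infinite intersection with each member of $H$. Given a condition $T$ with stem $s$ and $m<\omega$, we find an extension that forces some $k\in\ran z\smallsetminus m$ into $\dot B$.

If $K_s$ is infinite, any $k\in K_s\cap\ran z$ with $k\geq m$ will do. Otherwise $\mathrm{rk}_n(s)>0$ for some $n\geq m$. Take $t\in T$ extending $s$ with the least positive rank. This rank is $1$: a node of larger rank has infinitely many immediate successors of smaller rank, and only finitely many of rank $0$. Choose $j$ with $t\conc j\in T$ and $k_j\in\ran z$. Some extension of $T$ forces $\dot b_n=k_j$, and $k_j\geq n\geq m$.
\end{proof}

\subsection{Small covering numbers}

\begin{theorem}\label{smallcov}
Let $\theta\leq\nu$ be uncountable regular cardinals and let $\lambda\geq\nu$ be a cardinal. Consider an FS iteration of ccc posets of length $\delta=\lambda\nu$ (ordinal product) that uses $\Cbb$ at each limit step and forces $\cfrak=\lambda$.
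\begin{enumerate}[(a)]
\item If all iterands are $\theta$-$\Cv$-good, then the iteration forces $\cov(\SN)\leq\theta$.
\item If all iterands are $\theta$-$\Spr$-good, then the iteration forces $\cov(\SN(\Wbb))\leq\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Rbf=\la X,Y,\sqsubset\ra$ be $\Cv$ in case (a) and $\Spr$ in case (b). Work in the final extension $V_\delta$, and enumerate $\omega^\omega=\{f_i:i<\lambda\}$. Each $f_i$ appears before stage $\delta$, and every final segment of $\delta$ contains $\lambda$ limit ordinals. So we can choose pairwise different limit ordinals $\xi(i,\alpha)<\delta$, for $i<\lambda$ and $\alpha<\theta$, with $f_i\in V_{\xi(i,\alpha)}$.

Let $c_{i,\alpha}\in V_{\xi(i,\alpha)+1}$ be a Cohen real over $V_{\xi(i,\alpha)}$. In case (a) we take it in the space $\{\sigma\in X:\forall n\,(|\sigma(n)|\geq f_i(n))\}$, and in case (b) in the space $\{z\in X:z\geq f_i\}$. In both cases $c_{i,\alpha}$ is $\Rbf$-unbounded over $V_{\xi(i,\alpha)}$.

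We claim that, for each $y\in Y$, fewer than $\theta$ pairs $(i,\alpha)$ satisfy $c_{i,\alpha}\sqsubset y$. Suppose not. Take the $\theta$ such pairs with the smallest values of $\xi(i,\alpha)$, and let $\eta\leq\delta$ be the supremum of these values. Then $\cf(\eta)=\theta$, and the corresponding reals $c_{i,\alpha}$ belong to $V_\eta$. In $V_\eta$ the rest of the iteration is $\theta$-$\Rbf$-good. Let $H\in V_\eta$ witness this for a name of $y$. As $|H|<\cf(\eta)$, there is a $\zeta<\eta$ with $H\subseteq V_\zeta$. One of our pairs has $\xi(i,\alpha)\geq\zeta$. Then $c_{i,\alpha}$ is $\Rbf$-unbounded over $H$, so $c_{i,\alpha}\not\sqsubset y$, a contradiction.

Hence, for each $y\in Y$, there is an $\alpha<\theta$ such that $c_{i,\alpha}\not\sqsubset y$ for all $i$. In case (a), this says that the strong measure zero sets $\bigcap_{i<\lambda}[c_{i,\alpha}]_\infty$, for $\alpha<\theta$, cover $2^\omega$. In case (b), the sets
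\[A_\alpha:=\{x\in\Wbb:\forall i<\lambda\,\exists^\infty n\,(s_{c_{i,\alpha}(n)}\subseteq x)\}\qquad(\alpha<\theta)\]
have strong measure zero by \eqref{charW}. Taking $y=\{k:s_k\subseteq x\}$ shows that each $x\in\Wbb$ lies in one of them.
\end{proof}

\section{Consistency results}\label{SecCon}

The matrix below follows the pattern of \cite[Sect.~5]{CM}. The cofinality of its length decides $\cov(\Mcal)$, its height decides $\minSp$, and its size decides $\non(\SN)$.

\begin{theorem}\label{threenon}
Let $\nu\leq\kappa$ be uncountable regular cardinals and let $\lambda=\lambda^{\aleph_0}\geq\kappa$. Then some ccc poset forces
\[\non(\SN(\omega^\omega))=\nu,\qquad\non(\SN(\Wbb))=\kappa,\qquad\non(\SN)=\cfrak=\lambda.\]
\end{theorem}
\begin{proof}
Put $\delta:=\lambda\kappa\nu$ (ordinal product), and define $t:\kappa\nu\to\kappa$ by $t(\kappa\beta+\alpha)=\alpha$ for $\alpha<\kappa$. We construct FS iterations $\la\Pbb_{\alpha,\xi}:\xi\leq\delta\ra$ for $\alpha\leq\kappa$, with extensions $V_{\alpha,\xi}$. Start with $\Pbb_{\alpha,1}=\Cbb_\alpha$. For $1\leq\xi<\delta$, the iterand of row $\alpha$ at step $\xi$ is as follows.
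\begin{enumerate}[(i)]
\item If $\xi=\lambda\rho+1$ with $\rho<\kappa\nu$, it is $\Cbb$ when $\alpha>t(\rho)$, and trivial otherwise.
\item If $\xi=\lambda\rho+2$ with $\rho<\kappa\nu$, it is $\Mbb^{V_{t(\rho)+1,\xi}}$ when $\alpha>t(\rho)$, and trivial otherwise.
\item For all other $\xi$, it is $\Dbb^{V_{\alpha,\xi}}$.
\end{enumerate}
This is a standard matrix iteration in the sense of \cite[Sect.~5]{CM}. So $V_{\alpha,\xi}$ increases with both indices, and each real of $V_{\kappa,\xi}$ belongs to $V_{\alpha,\xi}$ for some $\alpha<\kappa$ (\cite{BF}, see also \cite[Sect.~5]{CM}).

We show that $\Pbb_{\kappa,\delta}$ works. It forces $\cfrak=\lambda$ by counting names. It adds Cohen and dominating reals cofinally often and $\cf(\delta)=\nu$, so it forces $\cov(\Mcal)=\dfrak=\nu$. By Theorem \ref{known}(b), $\non(\SN(\omega^\omega))=\nu$ in $V_{\kappa,\delta}$. We work in this model.

Let $b\in\omega^\omega$ with $b\geq2$, and take $0<\xi<\delta$ with $b\in V_{\kappa,\xi}$. From $\xi$ on, the top row is an FS iteration of length ${\geq}\lambda$ of non-trivial $\sigma$-centered posets. By Theorem \ref{good}(b) and (c), $\dfrak(\Ed(b))\geq\lambda$. Hence $\non(\SN)=\lambda$ by Theorem \ref{known}(a).

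By Lemma \ref{nonW}, it remains to see that $\minSp=\kappa$. For $\rho<\kappa\nu$, let $B_\rho$ be the set added at step $\lambda\rho+2$. Suppose that $z(n)\geq2^n$ for all $n$, so $\ran z$ has density zero. Take $\alpha<\kappa$ and $\xi<\delta$ with $z\in V_{\alpha,\xi}$, and then $\rho$ with $t(\rho)=\alpha$ and $\lambda\rho\geq\xi$. Then $z\perp B_\rho$. As there are $\kappa$ many sets $B_\rho$, we get $\minSp\leq\kappa$.

Now let $f\in\omega^\omega$ and let $\Bcal\subseteq[\omega]^{\aleph_0}$ have size ${<}\kappa$. Since $\kappa$ is regular, there are $\alpha<\kappa$ and $\xi<\delta$ with $\Bcal\subseteq V_{\alpha,\delta}$ and $f\in V_{\alpha,\xi}$. Choose $\rho$ with $t(\rho)=\alpha$ and $\lambda\rho\geq\xi$, and put $\zeta:=\lambda\rho+2$. By (i), $V_{\alpha+1,\zeta}$ contains a Cohen real $z$ over $V_{\alpha,\zeta}$ in the space $\{z:z\geq f\}$. This real is $\Spr$-unbounded over $V_{\alpha,\zeta}$.

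By Lemma \ref{hechler}, rows $\alpha$ and $\alpha+1$ satisfy the hypotheses of Theorem \ref{parallel} from step $\zeta$ on. So $z$ is $\Spr$-unbounded over $V_{\alpha,\delta}$, and it visits each member of $\Bcal$ infinitely often. Therefore $\minSp\geq\kappa$.
\end{proof}

\begin{theorem}\label{threecov}
Let $\theta_1\leq\theta_2\leq\nu$ be uncountable regular cardinals and let $\lambda=\lambda^{<\theta_2}\geq\nu$. Then some ccc poset forces $\cfrak=\lambda$ and
\[\cov(\SN)=\theta_1,\qquad\cov(\SN(\Wbb))=\theta_2,\qquad\cov(\SN(\omega^\omega))=\nu.\]
\end{theorem}
\begin{proof}
Perform an FS iteration of length $\lambda\nu$ with $\Cbb$ at the limit steps. At the other steps use $\Dbb$ cofinally often and, by the usual bookkeeping, all ccc posets of size ${<}\theta_1$ and all $\sigma$-centered posets of size ${<}\theta_2$. The extension satisfies $\cfrak=\lambda$, $\bfrak=\dfrak=\nu$, $\cov(\Ncal)\geq\theta_1$ and $\pfrak\geq\theta_2$. As $\SN\subseteq\Ncal$, we get $\cov(\SN)\geq\theta_1$. Lemma \ref{nonW} gives $\cov(\SN(\Wbb))\geq\theta_2$.

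Each iterand is $\sigma$-centered or has size ${<}\theta_1$, so it is $\theta_1$-$\Cv$-good by Lemma \ref{centered} and Theorem \ref{good}(a). Each iterand is $\Dbb$ or has size ${<}\theta_2$, so it is $\theta_2$-$\Spr$-good by Lemma \ref{hechler} and Theorem \ref{good}(a). Theorem \ref{smallcov} now yields the reverse inequalities. Finally, $\cov(\SN(\omega^\omega))=\max\{\bfrak,\theta_2\}=\nu$ by Theorem \ref{trich}(c).
\end{proof}

Following \cite[\S534]{Fr}, call two metric spaces $X$ and $Y$ \emph{Smz-equivalent} if some bijection from $X$ onto $Y$ carries $\SN(X)$ onto $\SN(Y)$. Each of the last two theorems gives the following.

\begin{Corol}\label{types}
It is consistent that no two of $2^\omega$, $\Wbb$ and $\omega^\omega$ are Smz-equivalent.
\end{Corol}

For the additivity, a known model suffices.

\begin{theorem}\label{twoadd}
Assume CH. Then some ccc poset forces $\add(\SN(\Wbb\times2^\omega))=\aleph_1$ and $\add(\SN(\Wbb))=\cfrak=\aleph_2$.
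\end{theorem}
\begin{proof}
Use the FS iteration from the last theorem of \cite[Sect.~5]{CM}, with $\mu=\aleph_1$ and $\nu=\lambda=\aleph_2$. As shown there, it forces $\bfrak=\aleph_1$ and $\minLc=\cov(\Mcal)=\cfrak=\aleph_2$. Now apply Lemmas \ref{addW} and \ref{addWC}.
\end{proof}

\section{Discussions and Open Questions}\label{SecQ}

By Theorems \ref{trich}, \ref{threenon} and \ref{twoadd}, ZFC does not prove that any two of the spaces $2^\omega$, $\Wbb$, $\Wbb\times2^\omega$ and $\omega^\omega$ are Smz-equivalent. Our separations, however, take place in different models. Theorem \ref{twoadd} uses $\bfrak<\minLc$, while Theorems \ref{threenon} and \ref{threecov} add dominating reals cofinally often.

\begin{Question}
Can these four spaces be pairwise inequivalent in one model? Can there be infinitely many Smz-types of uncountable complete separable metric spaces?
\end{Question}

The Hilbert cube is a natural test case. By Theorems \ref{size} and \ref{trich}, its strong measure zero sets have the same possible sizes as those of $2^\omega$, and the two ideals have the same covering and uniformity.

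\begin{Question}
Does ZFC prove that $[0,1]^\omega$ and $2^\omega$ are Smz-equivalent? Does it at least prove that their ideals have the same additivity and cofinality?
\end{Question}

We also do not know whether Theorem \ref{mainB} has an analogue, with more classes, for the other two invariants.

\begin{Question}
Is there a finite bound on the number of values that $\add(\SN(X))$, or $\cof(\SN(X))$, can take as $X$ ranges over the uncountable analytic metric spaces?
\end{Question}

\end{document}
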